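\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\IP}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[The structure theorem for non-K\"ahler Calabi-Yau threefolds]{A short proof of the structure theorem for non-K\"ahler Calabi-Yau geometries on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Apostolov, Barbaro, Lee and Streets showed that a compact non-K\"ahler Bismut-Hermitian-Einstein threefold is governed by one scalar equation for a transversal K\"ahler metric, and has $h^{1,1}_{BC}\geq 2$. We give a short proof of their theorem, starting from the definitions. The symmetries come from one integration by parts in the Gauduchon gauge, the reduction and its converse from one computation with differential forms, and the Bott-Chern bound from Stokes' theorem. Neither Perelman's functional nor Hodge theory is used.
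\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold $(M^{2n},g,J)$ with fundamental form $\omega$ is called \emph{Bismut-Hermitian-Einstein} (BHE) if it is pluriclosed, meaning $dd^c\omega=0$, and the Ricci form $\rho_B$ of its Bismut connection vanishes \cite{GJS,GS}. The K\"ahler examples are the Calabi-Yau metrics. Garcia-Fernandez, Jordan and Streets \cite{GJS} showed that a compact BHE manifold carries a function $f$, the \emph{soliton potential}, such that
\begin{equation}\label{eq:soliton}
\Rc-\tfrac14H^2+\nabla^2f=0,\qquad d^*H+\iota_{\nabla f}H=0,\qquad\text{where } H=-d^c\omega .
\end{equation}
If $\theta$ is the Lee form, then $V=\theta^\sharp-\nabla f$ and $JV$ are holomorphic Killing fields. By reducing along these fields, Apostolov, Barbaro, Lee and Streets obtained the following description in real dimension six, on which the recent examples of \cite{ALL,ALLR} are based.

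\begin{thm}[{\cite[Theorem 1.1]{ABLS}}]\label{t:main}
Let $(M^6,\omega,J)$ be a compact BHE manifold, and assume that it is not K\"ahler Calabi-Yau.
\begin{enumerate}
\item There are two commuting Killing fields of constant norm on $M$ which span a regular Riemannian foliation of rank $2$. The foliation carries an invariant transversal K\"ahler structure $(\omega_K,J^T)$ and a closed primitive transversal $(1,1)$-form $\alpha$, and the scalar curvature $R_K$ and Ricci form $\rho_K$ of $\omega_K$ satisfy
\begin{equation}\label{eq:PDE}
R_K>0,\qquad \tfrac12\,dd^cR_K\wedge\omega_K=\alpha\wedge\alpha+\rho_K\wedge\rho_K .
\end{equation}
In the other direction, a K\"ahler surface $(M^T,\omega_K,J^T)$ with a closed primitive real $(1,1)$-form $\alpha$ solving \eqref{eq:PDE} is locally the transversal geometry of a non-K\"ahler BHE threefold. This threefold can be taken compact when $M^T$ is compact and the span of $[\alpha]$ and $c_1(M^T)$ in $H^2(M^T,\mathbb R)$ has a basis of integral classes.
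\item The following are equivalent: the soliton potential is constant; $\omega$ is Gauduchon; $R_K$ is constant.
\item $h^{1,1}_{BC}(M):=\dim_{\mathbb C}H^{1,1}_{BC}(M,\mathbb C)\geq2$.
\end{enumerate}
\end{thm}

The purpose of this note is to give a simpler proof of the whole of this theorem.

\begin{rmk}\
\begin{enumerate}
\item The word ``regular'' in item (1) means that all leaves have dimension $2$. The leaf space need not be a manifold \cite{ALL}.
\item Beyond textbook differential geometry, the only result we quote is Gauduchon's theorem on conformal factors (Theorem \ref{t:gauduchon}). In particular, the existence of the soliton potential is proved and not assumed.
\item The rigidity results of \cite[Corollary 1.2]{ABLS} need further arguments, which we do not revisit.
\end{enumerate}
\end{rmk}

The proof has three steps. The first produces the symmetries. In \cite{GJS,ABLS}, and in the later accounts \cite{KS,Brienza,BCFM}, the potential $f$ comes from the monotonicity of Perelman's functional along generalized Ricci flow (see also \cite{PW}). We instead define $f$ by Gauduchon's equation $dd^c(e^{-f}\omega^{n-1})=0$. One integration by parts then shows that $V$ is Bismut-parallel and that \eqref{eq:soliton} holds. The idea of combining this gauge with the contracted Bianchi identity is borrowed from Tod and Gauduchon, who used it for Einstein-Weyl manifolds \cite{Tod,G95}. A related Bochner argument yields a parallel field on heterotic horizons \cite{GP}.

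The second step is the reduction. In \cite{ABLS} it passes through the full Bismut curvature tensor and an Einstein-Maxwell system, which is then verified again for the converse. Brienza \cite[\S3.2]{Brienza} observed that the transversal Ricci form can instead be read off from the torus bundle formula of \cite[Proposition 4]{GGP}. We take the same shortcut, in the form of a direct comparison of two volume forms. The result is an equivalence (Proposition \ref{p:reduction}) which gives both directions of item (1).

The third step, item (3), is where the saving is greatest. The argument of \cite[\S2.6]{ABLS} uses Hodge theory for Riemannian foliations, a Weitzenb\"ock formula for self-dual forms, a transversal $\partial\bar\partial$-lemma, and an exact sequence in invariant Bott-Chern cohomology. We replace all of this by one observation: the intersection form $\int_M\phi\wedge\psi\wedge\omega$ on $H^{1,1}_{BC}(M,\mathbb R)$ is nonzero, and \eqref{eq:PDE} prevents it from being definite. A space of dimension at most one carries no such form.

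\section{Dimension reduction}\label{s:reduction}

Manifolds are connected, and $n\geq 2$. We write $\omega=g(J\cdot,\cdot)$ and $d^c=\sqrt{-1}(\bar\partial-\partial)$. On $1$-forms we set $J\xi=-\xi\circ J$, and we extend $J$ multiplicatively to all forms. Thus $J$ fixes $(p,p)$-forms, and $d^c=Jd$ on them. Indices refer to an orthonormal frame $\{e_i\}$ and are summed when repeated. In particular $H^2_{ij}=H_{ikl}H_{jkl}$, and norms of tensors are sums over all indices.

The Lee form is defined by $d\omega^{n-1}=\theta\wedge\omega^{n-1}$, or equivalently by $2\theta=d\omega(e_i,Je_i,\cdot)$, and $\omega$ is \emph{Gauduchon} if $d^*\theta=0$. The form $H=-d^c\omega$ satisfies
\begin{equation}\label{eq:H}
H(X,Y,Z)=d\omega(JX,JY,JZ),\qquad H(X,Je_i,e_i)=2(J\theta)(X).
\end{equation}
With $\nabla$ the Levi-Civita connection, the Bismut connection is the Hermitian connection $\nabla^B=\nabla+\frac12g^{-1}H$. We put $R^B(X,Y,Z,W)=\IP{R^B(X,Y)Z,W}$ and
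\[
\rho_B(X,Y)=\tfrac12R^B(X,Y,Je_i,e_i),\qquad \Rc^B(X,Y)=R^B(e_i,X,Y,e_i).
\]
Finally, a volume form $\mu$ with density $h$ in holomorphic coordinates has Ricci form $\rho(\mu)=-\frac12dd^c\log h$, which is of type $(1,1)$.

\subsection{Curvature identities}

We need two classical formulas for $\rho_B$ (cf.\ \cite{IP01}, \cite[Chapter 8]{GS}). Their proofs are included for completeness.

\begin{lemma}\label{l:curvature}
Let $(M^{2n},g,J)$ be Hermitian. For every smooth function $f$,
\begin{equation}\label{eq:chern}
\rho_B=\rho(e^{-2f}\omega^n)+dJ(\theta-df).
\end{equation}
If $\omega$ is pluriclosed, then also
\begin{equation}\label{eq:ricci}
\rho_B(\cdot,J\cdot)=\Rc-\tfrac14H^2-\tfrac12d^*H+\nabla^B\theta .
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:chern} does not depend on $f$, so take $f=0$. The Chern connection $\nabla^C=\nabla-\frac12g^{-1}d\omega(J\cdot,\cdot,\cdot)$ has Ricci form $\rho(\omega^n)$. Hence $\rho_B-\rho(\omega^n)$ is the differential of the $1$-form
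\[
X\mapsto\tfrac12\IP{(\nabla^B_X-\nabla^C_X)Je_i,e_i}=\tfrac14H(X,Je_i,e_i)+\tfrac14d\omega(JX,Je_i,e_i)=(J\theta)(X).
\]

For \eqref{eq:ricci}, the definition of $\nabla^B$ gives
\[
R^B_{ijkl}=R_{ijkl}+\tfrac12(\nabla_iH_{jkl}-\nabla_jH_{ikl})+\tfrac14(H_{jkm}H_{iml}-H_{ikm}H_{jml}).
\]
The trace over $i,l$ is $\Rc^B=\Rc-\frac14H^2-\frac12d^*H$. As $dH=0$, the cyclic sum over $j,k,l$ is
\[
R^B_{ijkl}+R^B_{iklj}+R^B_{iljk}=\nabla_iH_{jkl}-\tfrac12(H_{ijm}H_{mkl}+H_{ikm}H_{mlj}+H_{ilm}H_{mjk})=\nabla^B_iH_{jkl}.
\]
Evaluate this on $(X,JY,Je_p,e_p)$ and sum over $p$. By $\nabla^BJ=0$ and \eqref{eq:H}, the result is $2\rho_B(X,JY)-2\Rc^B(X,Y)=2(\nabla^B_X\theta)(Y)$.
\end{proof}

\subsection{The Gauduchon gauge}

In this subsection we construct the soliton potential and the symmetries from the following theorem.

\begin{thm}[Gauduchon \cite{G77}]\label{t:gauduchon}
On a compact Hermitian manifold $(M^{2n},g,J)$ there is a smooth real function $f$ such that $dd^c(e^{-f}\omega^{n-1})=0$.
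\end{thm}

Fix such an $f$, and set
\[
\eta=\theta-df,\qquad V=\eta^\sharp,\qquad \mu_f=e^{-f}\omega^n .
\]
Since $\iota_V\omega=J\eta$, we have $\iota_V\mu_f=ne^{-f}J\eta\wedge\omega^{n-1}=n\,d^c(e^{-f}\omega^{n-1})$. So Gauduchon's equation says exactly that $L_V\mu_f=0$.

\begin{prop}\label{p:parallel}
If $(M^{2n},g,J)$ is compact and BHE, then $\nabla^BV=0$, and $f$ is the unique solution of \eqref{eq:soliton} up to an additive constant.
\end{prop}

\begin{proof}
For a tensor $T$ write $(\divg_fT)_{j\dots}=e^f\nabla_i(e^{-f}T_{ij\dots})$, so that $-\divg_f$ is the adjoint of $\nabla$ with respect to $\mu_f$. Consider the symmetric tensor and the $2$-form
\[
S=\Rc-\tfrac14H^2+\nabla^2f,\qquad A=d^*H+\iota_{\nabla f}H=-\divg_fH .
\]
Substituting $\rho_B=0$ and $\theta=\eta+df$ in \eqref{eq:ricci} gives
\begin{equation}\label{eq:SA}
\nabla^B_i\eta_j=\nabla_i\eta_j-\tfrac12H_{ijk}\eta_k=-S_{ij}+\tfrac12A_{ij}.
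\end{equation}

We compute the divergences of $A$ and $S$. Since $e^{-f}A=d^*(e^{-f}H)$, we have $\divg_fA=0$. Next, with $R$ the scalar curvature and $\Delta=\nabla_i\nabla_i$, we have
\[
\nabla_i\Rc_{ij}=\tfrac12\nabla_jR,\qquad \nabla_i\nabla_i\nabla_jf=\nabla_j\Delta f+\Rc_{ij}\nabla_if,\qquad H_{ikl}\nabla_iH_{jkl}=\tfrac16\nabla_j|H|^2,
\]
where the last formula is $dH=0$ contracted with $H$. Together they give the familiar weighted Bianchi identity
\[
(\divg_fS)_j=\nabla_ju+\tfrac14H_{jkl}A_{kl},\qquad u:=\tfrac12R+\Delta f-\tfrac12|\nabla f|^2-\tfrac1{24}|H|^2 .
\]

Now contract \eqref{eq:SA} with $-S+\frac12A$ and integrate by parts:
\begin{align*}
\int_M\big(|S|^2+\tfrac14|A|^2\big)\mu_f
&=\int_M\big((\divg_fS)_j-\tfrac12(\divg_fA)_j-\tfrac14H_{jkl}A_{kl}\big)\eta_j\,\mu_f
=\int_M(Vu)\,\mu_f .
\end{align*}
The last integral vanishes because $L_V\mu_f=0$. Hence $S=A=0$, which is \eqref{eq:soliton}, and $\nabla^B\eta=0$ by \eqref{eq:SA}. Two solutions of \eqref{eq:soliton} differ by a function with zero Hessian, which is constant as $M$ is compact.
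\end{proof}

\begin{lemma}[cf.\ \cite{GJS,ABLS}]\label{l:symmetry}
If $(M^{2n},g,J)$ is compact and BHE, then $V$ and $JV$ are commuting holomorphic Killing fields of constant norm. They preserve $\eta$, $J\eta$ and $f$, and the forms $d\eta$ and $dJ\eta$ have type $(1,1)$.
\end{lemma}

\begin{proof}
Both fields are $\nabla^B$-parallel. A $\nabla^B$-parallel field $X$ has constant norm and satisfies $\nabla X^\flat=\frac12\iota_XH$, so it is Killing and $dX^\flat=\iota_XH$. In particular $dJ\eta=\iota_{JV}H$.

By \eqref{eq:chern}, $dJ\eta$ has type $(1,1)$. So does the real form $d\eta$, because the differential of the $(1,0)$-form $\eta+\sqrt{-1}J\eta$ has no $(0,2)$-part. Using \eqref{eq:H},
\[
L_V\omega=dJ\eta+\iota_Vd\omega=dJ\eta-(\iota_{JV}H)(J\cdot,J\cdot)=dJ\eta-(dJ\eta)(J\cdot,J\cdot)=0 .
\]
Thus $V$ is holomorphic. It follows that $JV$ is holomorphic and $[V,JV]=0$. Each $X\in\{V,JV\}$ now preserves $g$, $J$ and $V$, hence also $\eta$, $J\eta$, $\theta$ and $df=\theta-\eta$. So $Xf$ is constant, and it vanishes at a maximum of $f$.
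\end{proof}

From now on $n=3$. The next lemma is a case of a theorem of Ivanov and Papadopoulos \cite{IP13}, and its proof is the no-go argument of \cite{GMW}.

\begin{lemma}\label{l:nonzero}
A compact pluriclosed threefold with $\theta=df$ is K\"ahler.
\end{lemma}

\begin{proof}
By the definition of $\theta$, we have $d\omega=P+\frac12\theta\wedge\omega$ with $P\wedge\omega=0$. Weil's formula for the Hodge star of a primitive form gives $*P=-JP$ and $*\theta=\frac12J\theta\wedge\omega^2$. Since $dd^c\omega=0$ and $\theta=df$,
\[
e^f\,d\big(e^{-f}\omega\wedge d^c\omega\big)=\big(P-\tfrac12\theta\wedge\omega\big)\wedge\big(JP+\tfrac12J\theta\wedge\omega\big)=-P\wedge*P-\tfrac12\theta\wedge*\theta .
\]
Multiplying by $e^{-f}$ and integrating, we find $P=0$ and $\theta=0$.
\end{proof}

\subsection{The transversal K\"ahler geometry}\label{ss:ansatz}

This subsection is local, and does not assume the BHE condition. Let $M\to M^T$ be a holomorphic submersion from a complex threefold onto a complex surface. Let $V$ be a real holomorphic vector field tangent to the fibres, and $\eta$ a real $1$-form with $\eta(V)=1$ and $\eta(JV)=0$. We consider a Hermitian metric $\omega$ such that
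\begin{equation}\label{eq:ansatz}
\omega=e^f\omega_K+\eta\wedge J\eta,\qquad d\eta=\alpha,\qquad dJ\eta=-\beta,
\end{equation}
where the function $f$ and the real $(1,1)$-forms $\omega_K>0$, $\alpha$, $\beta$ are pulled back from $M^T$. Compare \cite[Proposition 2.10]{ABLS} and \cite[Proposition 4]{GGP} with the following computation.

\begin{prop}\label{p:reduction}
For data as in \eqref{eq:ansatz}, the following are equivalent:
\begin{enumerate}
\item[(a)] $\omega$ is BHE and its Lee form is $\eta+df$;
\item[(b)] $\omega_K$ is K\"ahler, $\alpha$ is primitive, $\beta=\rho_K$, $R_K=2e^f$, and \eqref{eq:PDE} holds.
\end{enumerate}
\end{prop}

\begin{proof}
Apply $d-\eta\wedge$ to both sides of $\frac12e^{-f}\omega^2=\frac12e^f\omega_K^2+\omega_K\wedge\eta\wedge J\eta$. Since $M^T$ has real dimension four, this gives
\[
\tfrac12e^{-f}(\theta-df-\eta)\wedge\omega^2=d\omega_K\wedge\eta\wedge J\eta+\omega_K\wedge\alpha\wedge J\eta+\big(\omega_K\wedge\beta-\tfrac12e^f\omega_K^2\big)\wedge\eta .
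\]
Wedging with $\omega^2$ is injective on $1$-forms. Hence $\theta=\eta+df$ if and only if
\begin{equation}\label{eq:lee}
d\omega_K=0,\qquad\alpha\wedge\omega_K=0,\qquad4\beta\wedge\omega_K=2e^f\omega_K^2 .
\end{equation}
Since $4\rho_K\wedge\omega_K=R_K\omega_K^2$ on a K\"ahler surface, each of (a) and (b) implies \eqref{eq:lee}. We may therefore assume it.

Complete holomorphic coordinates $z_1,z_2$ on $M^T$ to coordinates on $M$ by a local holomorphic function $w$ with $dw(V)=1$. The $(1,0)$-form $\eta+\sqrt{-1}J\eta$ equals $dw$ modulo $dz_1,dz_2$, so
\[
e^{-2f}\omega^3=3\,\omega_K^2\wedge\eta\wedge J\eta=\tfrac32\sqrt{-1}\,\omega_K^2\wedge dw\wedge d\bar w .
\]
Thus $\rho(e^{-2f}\omega^3)=\rho_K$, and \eqref{eq:chern} becomes $\rho_B=\rho_K-\beta$. So $\rho_B=0$ if and only if $\beta=\rho_K$, and in that case $R_K=2e^f$ by \eqref{eq:lee}.

Finally, $d\omega=de^f\wedge\omega_K+\alpha\wedge J\eta+\beta\wedge\eta$. Applying $J$ and then $d$ gives
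\[
dd^c\omega=dd^ce^f\wedge\omega_K-\alpha\wedge\alpha-\beta\wedge\beta .
\]
When $\beta=\rho_K$ and $R_K=2e^f$, this vanishes exactly when \eqref{eq:PDE} holds.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

\subsection{The reduction and the soliton potential}\label{ss:forward}

Let $M$ be as in the theorem, choose $f$ by Theorem \ref{t:gauduchon}, and put $\eta=\theta-df$ and $V=\eta^\sharp$. A K\"ahler BHE metric is Calabi-Yau, so $\omega$ is not K\"ahler, and $V\not\equiv0$ by Lemma \ref{l:nonzero}. By Lemma \ref{l:symmetry}, we can scale $g$ by a constant so that $|V|\equiv1$. This changes neither $f$ nor $\eta$. The commuting orthonormal Killing fields $V$ and $JV$ then span a regular Riemannian foliation of rank $2$. Since they are holomorphic, the leaves are locally the fibres of a holomorphic submersion onto a complex surface $(M^T,J^T)$. Set
\[
\omega_K=e^{-f}(\omega-\eta\wedge J\eta),\qquad\alpha=d\eta,\qquad\beta=-dJ\eta .
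\]
By Lemma \ref{l:symmetry}, these are $(1,1)$-forms preserved by $V$ and $JV$. Their contractions with $V$ and $JV$ vanish: for $\omega_K$ by construction, and for $\alpha$ and $\beta$ by Cartan's formula. So they descend to $M^T$, as does $f$, and $\omega_K$ is positive there. We are thus in case (a) of Proposition \ref{p:reduction}, and (b) is the first half of item (1).

By Proposition \ref{p:parallel}, $f$ is the soliton potential. Since $V$ is Killing, $d^*\theta=d^*df$, which vanishes if and only if $f$ is constant. Together with $R_K=2e^f$, this proves item (2).

\subsection{The Bott-Chern number}

For closed real $(1,1)$-forms $\phi,\psi$ on $M$ put
\[
Q(\phi,\psi)=\int_M\phi\wedge\psi\wedge\omega .
\]
For any function $v$, Stokes' theorem gives $Q(dd^cv,\psi)=\int_Mv\,\psi\wedge dd^c\omega=0$. Hence $Q$ is a symmetric bilinear form on $H^{1,1}_{BC}(M,\mathbb R)$, a real vector space of dimension $h^{1,1}_{BC}(M)$. The forms $\omega_K$, $\alpha$ and $\rho_K=\beta$ of \S\ref{ss:forward} are closed real $(1,1)$-forms on $M$, and \eqref{eq:PDE} gives
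\[
Q(\rho_K,\omega_K)=\tfrac14\int_MR_K\,\omega_K^2\wedge\omega>0,\qquad
Q(\alpha,\alpha)+Q(\rho_K,\rho_K)=\tfrac12Q(dd^cR_K,\omega_K)=0 .
\]
Suppose that $h^{1,1}_{BC}(M)\leq1$. By the first relation, $[\rho_K]$ spans $H^{1,1}_{BC}(M,\mathbb R)$ and $Q\neq0$, so $Q(\rho_K,\rho_K)\neq0$. Writing $[\alpha]=t[\rho_K]$ with $t\in\mathbb R$, the second relation becomes $(1+t^2)\,Q(\rho_K,\rho_K)=0$. This contradiction proves item (3).

\subsection{The converse construction}

Let $(M^T,\omega_K,J^T,\alpha)$ be as in the second half of item (1). We first find a principal $\mathbb R^2$- or $T^2$-bundle $M$ with a connection whose components $\eta,\zeta$, in a suitable basis $V,W$ of the Lie algebra, satisfy
\[
d\eta=\alpha,\qquad d\zeta=-\rho_K .
\]
Over a ball in $M^T$, the Poincar\'e lemma provides such a connection on the trivial bundle. Suppose instead that $M^T$ is compact and the integrality hypothesis holds. As $[\rho_K]=2\pi c_1(M^T)$, the image of the linear map $(x,y)\mapsto x[\alpha]-y[\rho_K]$ has a basis of integral classes. Lifting this basis and adding a basis of the kernel, we obtain a basis $(x_1,y_1),(x_2,y_2)$ of $\mathbb R^2$ for which both forms $x_j\alpha-y_j\rho_K$ represent integral classes. Each of them is then the curvature $d\xi_j$ of a connection $\xi_j$ on a principal $\mathbb R/\mathbb Z$-bundle. Let $M$ be the fibre product of the two bundles, which is compact, and define $\eta,\zeta$ by $\xi_j=x_j\eta+y_j\zeta$.

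In either case, define $J$ on $M$ by declaring $\eta+\sqrt{-1}\zeta$ and the pullbacks of $(1,0)$-forms on $M^T$ to have type $(1,0)$. The differentials of these forms have no $(0,2)$-part, so $J$ is integrable. Moreover $\zeta=J\eta$, $W=JV$, and $V$ preserves $J$. Put
\[
f=\log(R_K/2),\qquad\omega=e^f\omega_K+\eta\wedge J\eta .
\]
These data have the form \eqref{eq:ansatz} and satisfy (b) of Proposition \ref{p:reduction}. Hence $\omega$ is BHE with Lee form $\theta=\eta+df$. It is not K\"ahler, since $\theta(V)=1$, and its transversal geometry along $V=\theta^\sharp-\nabla f$ and $JV$ is the given one. This completes item (1), and with it the proof of Theorem \ref{t:main}. \qed

\end{document}
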